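\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Sel}{Sel}
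\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of the algebraic functional equation for big Galois
representations over multiple $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent
We deduce the algebraic functional equation of Hao and Lim directly from the
Greenberg--Wiles formula for finite Galois modules. The formula is applied over
finite complete intersection quotients of the Iwasawa algebra, and Lech's lemma
on multiplicities turns the resulting count into an isomorphism of localized
Selmer modules. The argument is the same for any number of variables. It gives
equality of ranks and a pseudo-isomorphism of torsion submodules in all cases,
without the finite generation hypothesis of Hao and Lim.

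\medskip
\noindent Keywords and Phrases: Algebraic functional equation, Selmer group,
big Galois representation, multiplicity.

\smallskip
\noindent Mathematics Subject Classification 2020: 11R23, 11R34, 13H15.
\end{abstract}

\section{Introduction}

A $p$-adic $L$-function should satisfy a functional equation, and by the main
conjecture it should generate the characteristic ideal of a dual Selmer group.
The Selmer groups of a Galois representation and of its Tate dual ought
therefore to have the same characteristic ideal, up to an involution. Greenberg
\cite{G89} proved such an algebraic functional equation for ordinary $p$-adic
representations over the cyclotomic $\Zp$-extension, and asked whether it comes
from a pseudo-isomorphism.

Later work dealt with Hida families \cite{JM,JP}, with abelian varieties
\cite{LLTT,Lee}, and with the $p$-power torsion of dual Selmer groups over
$p$-adic Lie extensions \cite{Lim}. Recently Hao and Lim \cite{HL} found an
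error in the specialization argument of \cite{JM,JP}, and proved a functional
equation for general big Galois representations over multiple
$\Zp$-extensions. Our purpose is to give a short proof of their theorems.

Here is their setting. Fix an odd prime $p$, a number field $F$, and the ring
of integers $\Op$ of a finite extension of $\Qp$. Put
$R=\Op\ps{W_1,\dots,W_m}$ with $m\geq 0$. Write $G_K$ for the absolute Galois
group of a field $K$ and $(-)^\vee$ for the Pontryagin dual. We are given a
datum $(T,\{T_v\}_{v|p})$ of the following kind.
\begin{enumerate}
\item[\textbf{(C1)}] $T$ is a continuous representation of $G_F$ on a free
$R$-module of rank $d$, ramified at only finitely many primes.
\item[\textbf{(C2)}] For $v|p$, the submodule $T_v\subseteq T$ is
$G_{F_v}$-stable, and $T_v$ and $T_v^-=T/T_v$ are $R$-free, of ranks $d_v$ and
$d-d_v$.
\item[\textbf{(C3)}] For real $v$, the $R$-module $H^0(F_v,T)$ is free of rank
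$d_v^+$.
\item[\textbf{(C4)}] If $F$ has $r_2$ complex primes, then
\[ \sum_{v|p}(d-d_v)[F_v:\Qp]=dr_2+\sum_{v\text{ real}}(d-d_v^+). \]
\end{enumerate}
The dual datum consists of $T^*=\Hom_R(T,R(1))$ and
$T_v^*=\Hom_R(T_v^-,R(1))$. Put $A=T\ot_RR^\vee$ and $A_v^-=T_v^-\ot_RR^\vee$,
and form $A^*$ and $(A^*)_v^-$ from the dual datum in the same way. Two further
hypotheses concern the cyclotomic $\Zp$-extension $F_\cyc$ of $F$.
\begin{enumerate}
\item[\textbf{(R1)}] $H^0(F_\cyc,A)^\vee$ and $H^0(F_\cyc,A^*)^\vee$ are
$R$-torsion.
\item[\textbf{(R2)}] $H^0(F_{\cyc,w},A_v^-)^\vee$ and
$H^0(F_{\cyc,w},(A^*)_v^-)^\vee$ are $R$-torsion whenever $w|v|p$.
\end{enumerate}
Let $F_\infty\supseteq F_\cyc$ be a $\Zp^r$-extension of $F$, where $r\geq1$,
and set $G=\Gal(F_\infty/F)$ and $H=\Gal(F_\infty/F_\cyc)$. The Pontryagin dual
$X_{Gr}(A/F_\infty)$ of Greenberg's Selmer group is an $R\ps{G}$-module. A
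superscript $\iota$ means that the action of $G$ is composed with
$g\mapsto g^{-1}$.

\begin{theorem}\label{main}
Assume \textbf{(C1)}--\textbf{(C4)}, \textbf{(R1)} and \textbf{(R2)}.
\begin{enumerate}
\item[$(a)$] The $R\ps{G}$-ranks of $X_{Gr}(A/F_\infty)$ and
$X_{Gr}(A^*/F_\infty)$ agree. In particular, if one of these modules is
torsion, so is the other.
\item[$(b)$] If one of them is finitely generated over $R\ps{H}$, so is the
other.
\item[$(c)$] The torsion submodules are related by a pseudo-isomorphism
\[ X_{Gr}(A/F_\infty)_\tor\sim\big(X_{Gr}(A^*/F_\infty)_\tor\big)^\iota . \]
Hence, when the two modules are torsion (for instance, when they are finitely
generated over $R\ps{H}$),
\[ \ch_{R\ps{G}}\big(X_{Gr}(A/F_\infty)\big)
 =\ch_{R\ps{G}}\big(X_{Gr}(A^*/F_\infty)^\iota\big). \]
\end{enumerate}
\end{theorem}

There is a parallel statement for the Selmer complexes of Nekov\'a\v{r}
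\cite{Nek}.

\begin{theorem}\label{main complex}
Theorem \ref{main} remains true with $H^2(SC(T/F_\infty))$ and
$H^2(SC(T^*/F_\infty))$ in place of $X_{Gr}(A/F_\infty)$ and
$X_{Gr}(A^*/F_\infty)$.
\end{theorem}

These two statements contain Theorems 1.1--1.4 of \cite{HL}. There, the
equality of ranks and the pseudo-isomorphism are proved for $(m,r)=(0,1)$, and
in the other cases the equality of characteristic ideals is proved assuming
finite generation over $R\ps{H}$.

The proof runs as follows. Write $\La=R\ps{G}$, $X=X_{Gr}(A/F_\infty)$ and
$Y=X_{Gr}(A^*/F_\infty)^\iota$. To compare $X$ and $Y$ at a height one prime
$\p=(f)$, extend $f$ to a system of parameters $f,x_1,\dots,x_s$ of $\La$, fix
$j\geq1$, and put $\fa_n=(f^j,x_1^n,\dots,x_s^n)$. The finite ring $\La/\fa_n$
is its own Pontryagin dual. The Greenberg--Wiles formula therefore compares the
orders of $X/\fa_nX$ and $Y/\fa_nY$, and it shows that their lengths differ by
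$o(n^s)$. By Lech's lemma, the coefficients of $n^s$ are the lengths of
$X_\p/f^jX_\p$ and $Y_\p/f^jY_\p$, up to a common positive factor. As $j$ is
arbitrary, $X_\p\cong Y_\p$. The same count at one more prime gives $(b)$.

By contrast, the proof in \cite{HL} first settles the one-variable case and
then inducts on the number of variables. The induction needs a criterion for
recovering characteristic ideals from linear specializations. It also needs
control of pseudo-null submodules, which is obtained from a weak Leopoldt
statement, corank formulas and a spectral sequence. None of these steps occurs
here. Another route to statements of this type, including pseudo-isomorphisms,
is Nekov\'a\v{r}'s Grothendieck duality for Selmer complexes
\cite[\S8.9]{Nek}. We do not use it either: the only arithmetic duality in the
proof of Theorem \ref{main} is that of finite Galois modules.

The idea of proving a functional equation by counting finite Selmer groups is
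Greenberg's \cite{G89}, and it is also the method of \cite{Lim} and of the
one-variable case in \cite{HL}. Gorenstein quotients by powers of a system of
parameters were used by Ohshita \cite{Ohs} in work on Euler systems for Galois
deformations. What we add is to carry out Greenberg's count along parameter
ideals adapted to the prime under study, and to read off the result by Lech's
lemma.

Section \ref{algebra} contains two algebraic lemmas. Section \ref{results}
recalls the definitions and states the local form of our result. In Section
\ref{compare} we descend to the base field and compare Selmer groups with
Selmer complexes. The count is made in Section \ref{proofs}.

\section{Algebraic preliminaries}\label{algebra}

Let $k$ be the residue field of $\Op$, and put $\Ga=G/H$, $\Omega=R\ps{H}$ and
$\La=R\ps{G}\cong\Omega\ps{W}$. Both $\Omega$ and $\La$ are power series rings
over $\Op$. Let $\q$ be the ideal of $\La$ generated by the maximal ideal of
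$\Omega$, so that $\La/\q=k\ps{\Ga}$. We denote by $\cP$ the set consisting of
$\q$ and the height one primes of $\La$. Length over $\La$ is written $\ell$,
and length over $\La_\p$ is written $\ell_\p$. The ring $\La$ acts on
Pontryagin duals by $(\lambda\phi)(x)=\phi(\lambda x)$. (The other usual
convention differs by $\iota$, which does not affect our theorems.)

Fix a pair $(\p,J)$ of one of the following two forms:
\begin{equation}\label{pairs}
 \p\text{ has height one and }J=\p^j\text{ with }j\geq1,
 \qquad\text{or}\qquad \p=J=\q .
\end{equation}
In either case $J$ is generated by part of a system of parameters of $\La$.
Complete this system by elements $x_1,\dots,x_s$, where $s=\dim\La/\p\geq1$,
and put
\[ \fa_n=J+(x_1^n,\dots,x_s^n),\qquad \La_n=\La/\fa_n . \]
The finite ring $\La_n$ is a complete intersection, hence Gorenstein
\cite[Theorem 21.3]{Mat}. Its socle is thus simple, so $\La_n^\vee$ is cyclic,
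and comparing orders gives
\begin{equation}\label{selfdual}
 \La^\vee[\fa_n]=\La_n^\vee\cong\La_n .
\end{equation}
A sequence of finite $\La$-modules $Q_n$ will be called \emph{negligible} if
$\ell(Q_n)=o(n^s)$ as $n\to\infty$.

\begin{lemma}\label{lech}
There is an integer $e>0$ such that, for every finitely generated $\La$-module
$N$,
\[ \ell(N/\fa_nN)=e\cdot\ell_\p(N_\p/JN_\p)\,n^s+o(n^s). \]
In particular, if $N_\p=0$, then $N/\fa_nN$ and its dual $N^\vee[\fa_n]$ are
negligible.
\end{lemma}

\begin{proof}
The sequence $\underline{x}=(x_1,\dots,x_s)$ is a system of parameters of
$\La/J$. Lech's lemma \cite[Theorem 14.12]{Mat} says that $\ell(N/\fa_nN)/n^s$
tends to the multiplicity $e(\underline{x},N/JN)$. Since $\p/J$ is the only
minimal prime of $\La/J$, the associativity formula \cite[Theorem 14.7]{Mat}
gives $e(\underline{x},N/JN)=e(\underline{x},\La/\p)\,\ell_\p(N_\p/JN_\p)$.
Take $e=e(\underline{x},\La/\p)$.
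\end{proof}

\begin{lemma}\label{control}
Let a profinite group $\cG$ act continuously and $\La$-linearly on a finite
direct sum $D$ of copies of $\La^\vee$, and put $N=H^0(\cG,D)^\vee$. If $N_\p$
is free over $\La_\p$ (possibly zero), then the maps
\[ H^1(\cG,D[\fa_n])\lra H^1(\cG,D)[\fa_n] \]
have negligible kernels and cokernels.
\end{lemma}

\begin{proof}
Let $Z$ and $B=\partial D$ be the modules of $1$-cocycles and $1$-coboundaries
with values in $D$. The map in question is
$Z[\fa_n]/\partial(D[\fa_n])\to(Z/B)[\fa_n]$. Its kernel is
$B[\fa_n]/\partial(D[\fa_n])$, and its cokernel embeds in
$\Ext^1_\La(\La_n,B)$. As $D$ is an injective $\La$-module, the sequence
$0\to N^\vee\to D\to B\to0$ identifies these two groups with
\[ \Ext^i_\La(\La_n,N^\vee)=\Tor_i^\La(\La_n,N)^\vee,\qquad i=1,2 . \]
So it is enough to show that $\Tor_i^\La(\La_n,N)$ is negligible for $i\geq1$.

Since $N_\p$ is free, clearing denominators gives $t\notin\p$ such that
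multiplication by $t$ on $N$ factors through a free $\La$-module. Then $t$
kills $\Tor_i^\La(\La_n,N)$ for all $n$. If $\La^b$ is the $i$th term of a
resolution of $N$ by finite free modules, it follows that $\Tor_i^\La(\La_n,N)$
is a quotient of $C/tC$ for some submodule $C\subseteq\La_n^b$. The kernel and
cokernel of $t$ on a finite module have the same length, so
\[ \ell(C/tC)=\ell(C[t])\leq b\,\ell(\La_n[t])=b\,\ell(\La_n/t\La_n). \]
This is $o(n^s)$ by Lemma \ref{lech} applied to $\La/t\La$.
\end{proof}

\section{Main results}\label{results}

From now on we assume \textbf{(C1)}--\textbf{(C4)}, \textbf{(R1)} and
\textbf{(R2)}. Choose a finite set $S$ of primes of $F$ containing the
archimedean primes, the primes above $p$ and those at which $T$ ramifies. Let
$S_f$ be the set of finite primes in $S$, and let $G_S(L)$ be the Galois group
over $L$ of the maximal extension of $F$ unramified outside $S$. Inertia groups
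are denoted by $I_v$, and $H^1_\ur(F_v,-)$ is the kernel of restriction to
$I_v$. For uniformity, when $v\nmid p$ we put $T_v^-=T$ and $A_v^-=A$, and
likewise $(T^*)_v^-=T^*$ and $(A^*)_v^-=A^*$.

As $p$ is odd, the archimedean primes impose no condition, and Greenberg's
Selmer group is
\[ \Sel_{Gr}(A/F_\infty)=\varinjlim_L\ \ker\Big(H^1(G_S(L),A)\lra
 \bigoplus_{v\in S_f}\bigoplus_{w|v}H^1(I_w,A_v^-)\Big). \]
Here $L$ runs over the finite subextensions of $F_\infty/F$. Its dual is
$X_{Gr}(A/F_\infty)$.

Write $C(-,-)$ for continuous cochains. Put $U_v(T)=C(G_{F_v},T_v)$ if $v|p$,
and $U_v(T)=C(G_{F_v}/I_v,T^{I_v})$ if $v\nmid p$. The Selmer complex is
\[ SC(T/F)=\mathrm{cone}\Big(C(G_S(F),T)\oplus\bigoplus_{v\in S_f}U_v(T)
 \lra\bigoplus_{v\in S_f}C(G_{F_v},T)\Big)[-1], \]
the arrow being the difference of the two natural maps. The complex
$SC(T/F_\infty)$ is the limit of the $SC(T/L)$ under corestriction
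\cite[\S\S8.6--8.8]{Nek}.

Both theorems of the introduction will be deduced from the next one.

\begin{theorem}\label{local}
Let $X=X_{Gr}(A/F_\infty)$ and $Y=X_{Gr}(A^*/F_\infty)^\iota$. For every pair
$(\p,J)$ as in \eqref{pairs},
\[ \ell_\p(X_\p/JX_\p)=\ell_\p(Y_\p/JY_\p). \]
\end{theorem}

\section{Comparing Selmer groups and Selmer complexes}\label{compare}

We first move everything to the base field, as in \cite[\S3]{G94}. Let
$\chi:G_F\to G\subseteq\La^\times$ be the tautological character, which is
unramified outside $p$. Put
\[ \bA=T\ot_R\La^\vee(\chi^{-1}),\qquad \bA^*=T^*\ot_R\La^\vee(\chi). \]
For $D\in\{\bA,\bA^*\}$, let $D_v^-$ be the quotient of $D$ coming from $T_v^-$
or $(T^*)_v^-$, and set
\[ \Sel(D)=\ker\Big(H^1(G_S(F),D)\lra\bigoplus_{v\in S_f}H^1(I_v,D_v^-)\Big). \]
The module $\bA$ is the direct limit of the induced modules
$\mathrm{Ind}_{G_L}^{G_F}A$. Shapiro's lemma, applied to $G_S(F)$ and (through
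Mackey's formula) to each $I_v$, gives
\[ X=\Sel(\bA)^\vee,\qquad Y=\Sel(\bA^*)^\vee . \]
The twist by $\iota$ in $Y$ accounts for the use of $\chi$ instead of
$\chi^{-1}$ in $\bA^*$. Both $X$ and $Y$ are finitely generated over $\La$,
because $H^1(G_S(F),D)^\vee$ is \cite[Proposition 3.2]{G06}.

We say that a cofinitely generated $\La$-module $C$ \emph{vanishes at} $\p$ if
$(C^\vee)_\p=0$, that is, if an element outside $\p$ kills $C$. The following
lemma takes care of all our error terms.

\begin{lemma}\label{invariants}
Let $\p\in\cP$, $D\in\{\bA,\bA^*\}$ and $v\in S_f$.
\begin{enumerate}
\item[$(i)$] $H^0(F,D)$ vanishes at $\p$, and so does $H^0(F_v,D_v^-)$ if
$v|p$.
\item[$(ii)$] If $v\nmid p$, then $H^0(F_v,D)$ vanishes at $\p$ or
$(H^0(I_v,D)^\vee)_\p$ is free over $\La_\p$.
\item[$(iii)$] If $H^0(F_v,D_v^-)$ vanishes at $\p$, then so does
$H^1_\ur(F_v,D_v^-)$.
\end{enumerate}
\end{lemma}

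\begin{proof}
We treat $D=\bA$. For $\bA^*$, replace $T$ and $\chi$ by $T^*$ and $\chi^{-1}$.
Let $(K,T',D')$ stand for $(F,T,D)$ or $(F_v,T_v^-,D_v^-)$. We make two
observations.

(1) Let $\sigma\in G_K$ have characteristic polynomial $P_\sigma$ on $T'$. The
operator $\sigma\ot1$ acts on $H^0(K,D')$ as the scalar $\chi(\sigma)$, so
$P_\sigma(\chi(\sigma))$ kills $H^0(K,D')$ by Cayley--Hamilton. This element is
nonzero if $\chi(\sigma)\neq1$, and lies outside $\q$ if
$\chi(\sigma)\notin H$. Indeed, $P_\sigma$ is monic, and a nontrivial element
of $G$ or of $\Ga$ is a nonconstant power series in $k\ps{G}$ or in
$k\ps{\Ga}=\La/\q$, hence transcendental over $k$.

(2) If $\chi$ is trivial on a closed subgroup $U\subseteq G_K$, then
\[ H^0(U,D')^\vee=H^0(U,T'\ot_RR^\vee)^\vee\ot_R\La, \]
because coinvariants commute with extension of scalars.

Suppose that $\p\subseteq\q$. No finite prime splits completely in $F_\cyc$, so
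some $\sigma\in G_K$ has $\chi(\sigma)\notin H$. Then (1) proves $(i)$ and
$(ii)$.

Suppose that $\p\not\subseteq\q$, so that $\p$ has height one. Then
$\p\cap\Omega=0$. For otherwise $\p$ would contain a prime element $f$ of
$\Omega$, and since $f$ stays prime in $\Omega\ps{W}$ we would have
$\p=f\La\subseteq\q$. In particular $\La_\p$ contains the fraction field of
$R$, and $(ii)$ follows from (2) with $U=I_v$. For $(i)$ it suffices to find a
nonzero element of $\Omega$ killing $H^0(K,D')$. Let
$U=\{\sigma\in G_K:\chi(\sigma)\in H\}$, which is the absolute Galois group of
$F_\cyc$ or of $F_{\cyc,w}$. If $\chi(U)\neq1$, then (1) provides such an
element. If $\chi(U)=1$, then (2) together with \textbf{(R1)} or \textbf{(R2)}
provides one in $R$.

Finally, the duals of the two groups in $(iii)$ are respectively the cokernel
and the kernel of the transpose of $\mathrm{Frob}_v-1$ on the finitely
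generated module $H^0(I_v,D_v^-)^\vee$. A surjective endomorphism of a finitely
generated $\La_\p$-module is injective, whence $(iii)$.
\end{proof}

We recall a standard consequence of local duality and the local Euler
characteristic formula \cite[(7.2.6), (7.3.1)]{NSW}. Let $v\nmid p$ be a finite
prime, $M$ a finite $G_{F_v}$-module of $p$-power order, possibly ramified, and
$M^*=\Hom(M,\mu_{p^\infty})$. Then
\begin{equation}\label{unramified}
 |H^1_\ur(F_v,M)|=|H^0(F_v,M)|,\qquad H^1_\ur(F_v,M)^\perp=H^1_\ur(F_v,M^*).
\end{equation}
The first equality compares the cokernel and kernel of $\mathrm{Frob}_v-1$ on
$M^{I_v}$. For the second, the two unramified subgroups pair into
$H^2(G_{F_v}/I_v,\mu_{p^\infty})=0$, and the product of their orders is
$|H^0(F_v,M)|\,|H^2(F_v,M)|=|H^1(F_v,M)|$.

The next lemma is the usual comparison with Selmer complexes (compare
\cite[\S9.6]{Nek} and \cite[\S4]{HL}). It is needed only for Theorem
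\ref{main complex}.

\begin{lemma}\label{complex}
The $\La$-modules $H^2(SC(T/F_\infty))$ and $H^2(SC(T^*/F_\infty))^\iota$ are
finitely generated. Their localizations at any $\p\in\cP$ are isomorphic to
$Y_\p$ and $X_\p$ respectively.
\end{lemma}

\begin{proof}
Put $\bT=T\ot_R\La(\chi^{-1})$ and $D=\bA^*=\bT^\vee(1)$. By Shapiro's lemma
\cite[\S8.8]{Nek}, the module $E=H^2(SC(T/F_\infty))$ is $H^2(SC(\bT/F))$. The
definition as a cone gives an exact sequence
\[ \bigoplus_{v\in S_f}H^1(U_v(\bT))\lra H^2_c(G_S(F),\bT)\lra E\lra
 \bigoplus_{v|p}H^2(U_v(\bT)), \]
where $H^2_c$ is cohomology with compact support, and where we have used that
$G_{F_v}/I_v$ has cohomological dimension one. Poitou--Tate duality
\cite[Proposition 5.4.3]{Nek} identifies $H^2_c(G_S(F),\bT)^\vee$ with
$H^1(G_S(F),D)$, compatibly with local duality. By local duality and the limit
of \eqref{unramified}, the dual sequence is
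\begin{multline*}
 \bigoplus_{v|p}H^0(F_v,D_v^-)\lra E^\vee\lra H^1(G_S(F),D)\\
 \lra\bigoplus_{v|p}H^1(F_v,D_v^-)\oplus
 \bigoplus_{v\in S_f,\,v\nmid p}\frac{H^1(F_v,D)}{H^1_\ur(F_v,D)} .
\end{multline*}
Hence there is an exact sequence
\[ \bigoplus_{v|p}H^0(F_v,D_v^-)\lra E^\vee\lra\Sel(D)\lra
 \bigoplus_{v|p}H^1_\ur(F_v,D_v^-). \]
Its outer terms are cofinitely generated, and they vanish at $\p$ by Lemma
\ref{invariants}$(i)$ and $(iii)$. This proves the assertion for $T$. The one
for $T^*$ follows by symmetry, as $\iota$ permutes $\cP$.
\end{proof}

\section{Proof of the theorems}\label{proofs}

Fix $(\p,J)$ and the ideals $\fa_n$ as in Section \ref{algebra}. For
$D\in\{\bA,\bA^*\}$ write $D_n=D[\fa_n]$, and define subgroups
$\cL_v\subseteq H^1(F_v,D_n)$ by
\[ \cL_v=\begin{cases}
 \ker\big(H^1(F_v,D_n)\to H^1(F_v,D_v^-[\fa_n])\big)&\text{if }v|p,\\
 H^1_\ur(F_v,D_n)&\text{if }v\nmid p\infty,\\
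 H^1(F_v,D_n)=0&\text{if }v|\infty.
\end{cases} \]
The classes in $H^1(G_S(F),D_n)$ that lie in $\cL_v$ at every $v$ form the
strict Selmer group $\Sel_{str}(D_n)$, which is finite.

\begin{lemma}\label{descent}
For $D\in\{\bA,\bA^*\}$ we have
$\ell(\Sel_{str}(D_n))=\ell(\Sel(D)[\fa_n])+o(n^s)$.
\end{lemma}

\begin{proof}
Consider the natural maps
\begin{align*}
 \alpha&:H^1(G_S(F),D_n)\lra H^1(G_S(F),D)[\fa_n],\\
 \beta_v&:H^1(F_v,D_n)/\cL_v\lra H^1(I_v,D_v^-)\qquad(v\in S_f).
\end{align*}
By the snake lemma, the kernel of $\Sel_{str}(D_n)\to\Sel(D)[\fa_n]$ lies in
$\ker\alpha$, and its cokernel has length at most
$\ell(\coker\alpha)+\sum_v\ell(\ker\beta_v)$. The kernel and cokernel of
$\alpha$ are negligible by Lemmas \ref{control} and \ref{invariants}$(i)$. It
remains to treat $\ker\beta_v$.

Suppose that $H^0(F_v,D_v^-)$ vanishes at $\p$. The module $\ker\beta_v$ is a
submodule (if $v|p$) or a quotient (if $v\nmid p$) of the kernel of the
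composite
\[ H^1(F_v,D_v^-[\fa_n])\lra H^1(F_v,D_v^-)[\fa_n]\lra H^1(I_v,D_v^-). \]
The first arrow has negligible kernel by Lemma \ref{control}. The second has
kernel $H^1_\ur(F_v,D_v^-)[\fa_n]$, which is negligible by Lemmas
\ref{invariants}$(iii)$ and \ref{lech}.

Otherwise, Lemma \ref{invariants} shows that $v\nmid p$ and that
$(H^0(I_v,D)^\vee)_\p$ is free. Then $\ker\beta_v$ embeds in the kernel of
$H^1(I_v,D_n)\to H^1(I_v,D)$, which is negligible by Lemma \ref{control} with
$\cG=I_v$.
\end{proof}

\begin{lemma}\label{count}
We have $\ell(\Sel_{str}(\bA_n))=\ell(\Sel_{str}(\bA^*_n))+o(n^s)$.
\end{lemma}

\begin{proof}
Put $M=\bA_n=T\ot_R\La_n^\vee(\chi^{-1})$. By \eqref{selfdual},
\[ \Hom(M,\mu_{p^\infty})=T^*\ot_R\La_n(\chi)\cong
 T^*\ot_R\La_n^\vee(\chi)=\bA^*_n . \]
For $v|p$, let $M_v=T_v\ot_R\La_n^\vee(\chi^{-1})$. Then
$M/M_v=\bA_v^-[\fa_n]$, and the isomorphism above identifies
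$\Hom(M_v,\mu_{p^\infty})$ with $(\bA^*)_v^-[\fa_n]$. The condition $\cL_v$ for
$M$ is the image of $H^1(F_v,M_v)$, so by local duality its orthogonal
complement is the condition $\cL_v$ for $\bA_n^*$. The same holds at the other
finite primes by \eqref{unramified}.

Write $h^i$ for the length of $H^i$. The Greenberg--Wiles formula for a finite
module with orthogonal local conditions \cite[Theorem 8.7.9]{NSW} now reads
\[ \ell(\Sel_{str}(\bA_n))-\ell(\Sel_{str}(\bA_n^*))
 =h^0(F,\bA_n)-h^0(F,\bA_n^*)+\sum_v\delta_v, \]
where $v$ runs over all primes of $F$ and $\delta_v=\ell(\cL_v)-h^0(F_v,M)$.

If $v\nmid p\infty$, then $\delta_v=0$ by \eqref{unramified}. If $v$ is
complex, then $\delta_v=-d\,\ell(\La_n)$. If $v$ is real, then
$\delta_v=-d_v^+\ell(\La_n)$, since $p$ is odd and $\chi$ is trivial on
$G_{F_v}$. If $v|p$, we use the exact sequence
\[ 0\to H^0(F_v,M_v)\to H^0(F_v,M)\to H^0(F_v,M/M_v)\to H^1(F_v,M_v)
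 \to\cL_v\to0 . \]
Together with the Euler characteristic formula and local duality for $M_v$, it
gives
\begin{align*}
 \delta_v&=h^1(F_v,M_v)-h^0(F_v,M_v)-h^0(F_v,M/M_v)\\
 &=d_v[F_v:\Qp]\,\ell(\La_n)+h^0\big(F_v,(\bA^*)_v^-[\fa_n]\big)
 -h^0\big(F_v,\bA_v^-[\fa_n]\big).
\end{align*}
The two $h^0$-terms in the last line and the two global ones are $o(n^s)$, by
Lemmas \ref{invariants}$(i)$ and \ref{lech}. What remains is $\ell(\La_n)$
times
\[ \sum_{v|p}d_v[F_v:\Qp]-dr_2-\sum_{v\text{ real}}d_v^+ . \]
This is zero, as one sees by subtracting \textbf{(C4)} from the identity
$\sum_{v|p}d\,[F_v:\Qp]=2dr_2+\sum_{v\text{ real}}d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The modules $X/\fa_nX$ and $Y/\fa_nY$ are dual to $\Sel(\bA)[\fa_n]$ and
$\Sel(\bA^*)[\fa_n]$. Lemmas \ref{descent} and \ref{count} therefore give
\[ \ell(X/\fa_nX)=\ell(Y/\fa_nY)+o(n^s). \]
Divide by $n^s$, let $n\to\infty$, and apply Lemma \ref{lech}.
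\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main complex}]
Let $\p$ have height one. A finitely generated module $N$ over the discrete
valuation ring $\La_\p$ is a direct sum of cyclic modules. The number of
summands of length at least $j$, free ones included, is
$\ell_\p(N/\p^jN)-\ell_\p(N/\p^{j-1}N)$. So Theorem \ref{local}, with $J=\p^j$
for all $j$, gives
\[ X_\p\cong Y_\p . \]
This proves $(a)$. It also shows that $X_\tor$ and $Y_\tor$ have the same
elementary divisors at every height one prime. By the structure theorem for
torsion modules \cite[\S5.1]{NSW} they are pseudo-isomorphic, which is $(c)$.

By the topological Nakayama lemma, a finitely generated $\La$-module $N$ is
finitely generated over $\Omega$ exactly when $N/\q N$ is finite. Since
$\La/\q=k\ps{\Ga}$, this means that $N_\q/\q N_\q=0$. Finite generation over
$\Omega$ is unaffected by $\iota$, so Theorem \ref{local} with $J=\q$ gives
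$(b)$.

These deductions use only the localizations of $X$ and $Y$ at the primes in
$\cP$. By Lemma \ref{complex}, they prove Theorem \ref{main complex} as well.
\end{proof}

\begin{remark}
Hypotheses \textbf{(R1)} and \textbf{(R2)} entered only in Lemma
\ref{invariants}, and only for $\p\not\subseteq\q$. The prime $\q$ suffices for
$(b)$, and the prime generated by a uniformizer of $\Op$ suffices for $(a)$.
Thus parts $(a)$ and $(b)$ of both theorems hold under
\textbf{(C1)}--\textbf{(C4)} alone.
\end{remark}

\end{document}
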